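\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}
\usepackage[colorlinks]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{cor}{Corollary}[section]
\theoremstyle{definition}
\newtheorem{defi}{Definition}[section]
\newtheorem{rmk}{Remark}[section]
\numberwithin{equation}{section}

\newcommand{\ud}{\,\mathrm{d}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cI}{\mathcal{I}}

\title[Propagation of Chaos by Conditioning]{A Short Proof of Quantitative Propagation of Chaos for Planar Viscous Vortices with General Circulations}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{35Q35, 60K35, 76D17}
\keywords{Point Vortices, Propagation of Chaos, Relative Entropy, Fisher Information}

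\begin{document}

\begin{abstract}
We give a short proof of the global and the sharp local relative entropy estimates of Feng and Wang for the viscous vortex model on $\R^2$ with circulations of both signs. We obtain the same rates in $N$ and polynomial growth in time, under weaker hypotheses. The main step is to condition on a well-chosen number of vortices, after which two further vortices are almost independent, both in entropy and in Fisher information. The proof needs no large deviation estimate, no Gaussian or pointwise logarithmic bound on the limit density, and no iterated integral.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

Consider $N$ point vortices in the plane, with positions $X_i(t)$ and circulations $\M_i/N$, which move according to
\begin{equation}\label{particle}
\ud X_i=\frac1N\sum_{j\neq i}\M_jK(X_i-X_j)\ud t+\sqrt{2\sigma}\ud B_i,\qquad K(x)=\frac1{2\pi}\frac{x^\perp}{|x|^2}.
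\end{equation}
Here $\sigma>0$ is the viscosity and the $B_i$ are independent planar Brownian motions. The random variables $\M_i\in[-A,A]$ are constant in time. They may have either sign and may be correlated with the initial positions.

As $N\to\infty$, any fixed number of vortices should become independent, and their mean vorticity should solve the 2D Navier--Stokes equation
\begin{equation}\label{vorticity}
\partial_t\omega+u\cdot\nabla\omega=\sigma\Delta\omega,\qquad u=K\ast\omega.
\end{equation}
Feng--Wang \cite{FW} quantified this \emph{propagation of chaos} in two theorems, one for the joint law of all the vortices and one for its marginals. This article gives a simpler proof of both.

\subsection{Particle Densities and Limit Equation}

Write $z=(m,x)\in\D=[-A,A]\times\R^2$. All gradients and Sobolev norms refer to the position variables. The joint density $G^N_t$ of the pairs $(\M_i,X_i(t))$ satisfies the Liouville equation
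\begin{equation}\label{liouville}
\partial_tG^N+\frac1N\sum_{i\neq j}\nabla_{x_i}\cdot\big(m_jK(x_i-x_j)G^N\big)=\sigma\sum_{i=1}^N\Delta_{x_i}G^N .
\end{equation}
We use the same notion of solution as \cite{JW,FW}, and we always take the representative that is weakly continuous in time.

\begin{defi}[Entropy Solution]
A family $(G^N_t)_{t\in[0,T]}$ of probability densities on $\D^N$ is an entropy solution if it satisfies \eqref{liouville} in distributions and, for a.e.\ $t$, the entropies below are finite and
\begin{equation}\label{entsol}
\int G^N_t\log G^N_t+\sigma\int_0^t\!\!\int\frac{|\nabla G^N_r|^2}{G^N_r}\ud r\le\int G^N_0\log G^N_0 .
\end{equation}
\end{defi}

The velocity generated by an integrable function $\nu$ on $\D$ is
\begin{equation}\label{U}
U[\nu](x)=\int_\D m'K(x-x')\,\nu(z')\ud z'.
\end{equation}
Suppose that $G^N$ is symmetric. Let $G^{N,k}$ be its $k$-particle marginal, and let $\mu_k=G^{N,k+1}(z_1,\dots,z_k,\cdot)/G^{N,k}(z_1,\dots,z_k)$ be the conditional density of one more vortex. Integrating \eqref{liouville} gives the BBGKY hierarchy
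\begin{equation}\label{bbgky}
\begin{gathered}
\partial_tG^{N,k}+\sum_{i=1}^k\nabla_{x_i}\cdot(b_iG^{N,k})=\sigma\sum_{i=1}^k\Delta_{x_i}G^{N,k},\\
b_i=\frac1N\sum_{j\le k,\ j\neq i}m_jK(x_i-x_j)+\frac{N-k}N\,U[\mu_k](x_i).
\end{gathered}
\end{equation}
For $k=N$ the last term is absent and symmetry is not needed. The limit density $g_t$ on $\D$ solves
\begin{equation}\label{fp}
\partial_tg+u\cdot\nabla g=\sigma\Delta g,\qquad u=K\ast\omega,\qquad\omega_t(x)=\int m\,g_t(m,x)\ud m,
\end{equation}
so that $\omega$ solves \eqref{vorticity}.

\begin{defi}[Relative Entropy and Fisher Information]
For probability densities $F$ and $f$ on $\D^k$, set
\[
\cH(F|f)=\int F\log\frac Ff,\qquad\cI(F|f)=\int F\Big|\nabla\log\frac Ff\Big|^2 ,
\]
where $\nabla\log F$ means $\nabla F/F$ on $\{F>0\}$ and $0$ elsewhere. The normalized relative entropy is $H_k(F|f)=\cH(F|f)/k$.
\end{defi}

\subsection{Main Results}

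Throughout, as in \cite{FW}, $g\in L^\infty([0,T];W^{2,1}\cap W^{2,\infty}(\D))$ is a family of probability densities solving \eqref{fp}, with $g_0\in W^{2,1}\cap W^{2,\infty}(\D)$. Our only further hypothesis on $g$ is that, for some $\kappa_0>0$,
\begin{equation}\label{hyp}
\int_\D g_0\exp\big(|\nabla\log g_0|^2/\kappa_0^2\big)\ud z\le2 .
\end{equation}
The constants $C$ and $M$ depend only on $\sigma$, $A$, $\kappa_0$ and $\|g_0\|_{W^{1,1}\cap W^{1,\infty}}$. In particular they are independent of $N$, $k$ and $T$.

\begin{thm}[Global Estimate]\label{global}
Assume \eqref{hyp} and let $\sigma>0$. Every entropy solution of \eqref{liouville} satisfies
\[
H_N(G^N_t|g_t^{\otimes N})\le(1+t)^M\Big(H_N(G^N_0|g_0^{\otimes N})+\frac1N\Big),\qquad t\in[0,T].
\]
\end{thm}

\begin{thm}[Sharp Local Estimate]\label{local}
Assume \eqref{hyp} and let $\sigma>A/(2\pi)$. Let $G^N$ be an entropy solution whose initial datum is symmetric and satisfies, for some $\Lambda\ge0$,
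\begin{equation}\label{init}
H_k(G^{N,k}_0|g_0^{\otimes k})\le\Lambda\frac k{N^2},\qquad1\le k\le N.
\end{equation}
Then
\[
H_k(G^{N,k}_t|g_t^{\otimes k})\le M(1+t)^M(1+\Lambda)\frac k{N^2},\qquad1\le k\le N,\quad t\in[0,T].
\]
\end{thm}

Pinsker's inequality and the subadditivity $H_k\le H_N$ turn these bounds into $L^1$ estimates.

\begin{cor}[Convergence in $L^1$]
Assume \eqref{hyp}, $A\le1$ and $G_0^N=g_0^{\otimes N}$. Let $\omega^{N,k}=\int m_1\cdots m_k\,G^{N,k}\ud m_1\cdots\ud m_k$. Then
\[
\|\omega_t^{N,k}-\omega_t^{\otimes k}\|_{L^1}\le\|G_t^{N,k}-g_t^{\otimes k}\|_{L^1}\le M(1+t)^M\sqrt{k/N}.
\]
If $\sigma>A/(2\pi)$, the factor $\sqrt{k/N}$ can be replaced by $k/N$.
\end{cor}

\begin{rmk}
These statements contain Theorems 1.1 and 1.2 of \cite{FW}.
\begin{enumerate}
\item That paper assumes $|\nabla\log g_0|\lesssim1+|x|$, $g_0\le C_0e^{-|x|^2/C_0}$ and $|\nabla^2\log g_0|\lesssim1+|x|^2$. The first two conditions bound the integral in \eqref{hyp} for large $\kappa_0$. By Jensen's inequality, a further controlled increase of $\kappa_0$ brings it below $2$. The third condition is not needed.
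\item Its local theorem assumes $\sigma>\sqrt2A\|V\|_{L^\infty}$, where $V=-\frac1{2\pi}\arctan(x_1/x_2)\,\mathrm{Id}$. This threshold is $\sqrt2A/4$, which exceeds $A/(2\pi)$.
\item Its standing assumption on the particles is $G_0^N=g_0^{\otimes N}$, which is the case $\Lambda=0$, or more generally \eqref{init}; see \cite[Remark 1.3]{FW}.
\end{enumerate}
\end{rmk}

\subsection{Discussion on the Method}

The central task in the relative entropy method is to bound $\E\phi(Z_1,Z_2)$, where $(Z_1,\dots,Z_k)$ is exchangeable with relative entropy $\cH$ with respect to $g^{\otimes k}$, and $\phi$ has mean zero under $g$ in each variable. The usual approach estimates an exponential moment under $g^{\otimes k}$. We work directly with the law of the particles.

Let $h_l$ be the mean relative entropy, with respect to $g$, of one particle conditioned on $l$ others. The $h_l$ increase and their sum is $\cH$. Hence some $l<k/2$ satisfies $h_l\lesssim\cH/k$ and $h_{l+1}-h_l\lesssim\cH/k^2$. This last difference is the conditional mutual information of two further particles. For bounded $\phi$, Pinsker's inequality therefore gives
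\[
|\E\phi(Z_1,Z_2)|\le\|\phi\|_{L^\infty}\Big(2h_l+\sqrt{2(h_{l+1}-h_l)}\Big)\lesssim\|\phi\|_{L^\infty}\frac{\cH+\sqrt\cH}k ,
\]
which is the estimate needed for both theorems. Fisher information telescopes in the same way, and this pays for the singularity of $K$ (Proposition \ref{pair}).

The argument never differentiates $g$ twice. It uses only that $\nabla\log g_t$ is sub-Gaussian under $g_t$, and this follows from It\^o's formula and Jensen's inequality. Finally, we solve the hierarchy of local entropies by applying Gr\"onwall's lemma once, to a weighted sum.

Besides textbook material we quote three results. The first is Nash's $L^1$--$L^\infty$ bound. The other two, the superposition principle and Osada's non-collision theorem, serve only to justify the regularization of $K$ for fixed $N$. Each is stated where it is used.

\subsection{Related Works}

Propagation of chaos for \eqref{particle}, without a rate, is due to Osada \cite{Osada86} and Fournier--Hauray--Mischler \cite{FHM}. Jabin--Wang \cite{JW} obtained a rate on the torus by the relative entropy method, whose general scheme we follow. Their proof rests on two exponential moment estimates established by combinatorics; Lim--Lu--Nolen \cite{LLN} later gave a martingale proof of the main one for bounded test functions. Feng--Wang treated the whole plane, first with equal circulations \cite{FW23} and then with general ones \cite{FW}. The proof in \cite{FW} uses refinements of both exponential estimates, two-sided Gaussian bounds on $g$, and pointwise bounds on $\nabla\log g$ and $\nabla^2\log g$ obtained from Grigor'yan's maximum principle.

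The sharp local rate and the entropy hierarchy originate with Lacker \cite{Lacker}. S.~Wang \cite{Wang24} extended them to $W^{-1,\infty}$ kernels on the torus. We take two ideas from that work: bounding the velocity by the Fisher information of the next marginal, and absorbing this term with polynomial weights. Our Lemma \ref{velocity} is a variant of the corresponding inequalities in \cite{Wang24,FW}, with Hardy's inequality in place of the representation $K=\nabla\cdot V$. In those papers the weighted sums satisfy a second hierarchy, which still has to be solved; \cite{FW} does so with iterated integrals and Beta tail bounds. For hierarchies without Fisher information terms, short comparison arguments appear in \cite{Wang24,YG}.

Conditioning on some coordinates in order to decorrelate the others is known as pinning or correlation rounding; see Montanari \cite{Montanari} and Raghavendra--Tan \cite{RT}. It also underlies the finite de Finetti theorem of Berta--Gavalakis--Kontoyiannis \cite{BGK}. In mean-field theory, \cite{Wang24} notes that second differences of the marginal entropies are conditional mutual informations. The closest precedent we know for our use of conditional laws is S.~Wang \cite{Wang25}, where they yield an inequality of Jabin--Wang type for bounded positive definite kernels. What we add is the simultaneous pinning of entropy and Fisher information, which reaches the singular and unbounded test function of the vortex problem. The formula in Section \ref{sec:log} is an integration by parts of Bismut--Elworthy--Li type \cite{Bismut,EL}.

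\subsection{Outline of the Article}

Section \ref{sec:main} proves both theorems, assuming two bounds on the limit solution. Section \ref{sec:reg} proves the first, which is the decay of the vorticity and velocity. Section \ref{sec:log} proves the second, which concerns $\nabla\log g$.

\section{Proof of Main Results}\label{sec:main}

Write $s=\nabla\log g$ and $a=A/(2\pi)$. We usually omit the time variable. Lemma \ref{decay} and Proposition \ref{score} below provide a function $\kappa=C(1+t)^{-1/2}$ such that
\begin{equation}\label{limitbounds}
\|\omega\|_{L^\infty}+\|u\|_{L^\infty}\le\kappa,\qquad\int_\D e^{|s|^2/\kappa^2}g\le2 .
\end{equation}
We shall use the Donsker--Varadhan inequality $\int\psi\mu\le\cH(\mu|g)+\log\int e^\psi g$. In particular, every probability density $\mu$ on $\D$ satisfies
\begin{equation}\label{moment}
\int_\D|s|^2\mu\le\kappa^2\big(1+\cH(\mu|g)\big).
\end{equation}
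The singularity of $K$ is handled by Hardy's inequality
\begin{equation}\label{hardy}
\int_{\R^2}\frac{|f(y)|}{|x-y|}\ud y\le\|\nabla f\|_{L^1},\qquad f\in W^{1,1}(\R^2),\quad x\in\R^2 .
\end{equation}
To prove it for $f\in C_c^\infty$, use polar coordinates centered at $x$ and note that $\int_0^\infty|f|\ud r\le\int_0^\infty|\partial_rf|\,r\ud r$ on each ray. The general case follows by density.

\subsection{Time Evolution of Relative Entropy}

We first reduce to a smooth kernel. Fix a smooth $\vartheta:[0,\infty)\to[0,1]$ that vanishes near $0$ and equals $1$ on $[1,\infty)$. The kernel $K_\varepsilon(x)=\vartheta(|x|/\varepsilon)K(x)$ is divergence free, is bounded together with all its derivatives, and satisfies $|K_\varepsilon(x)|\le1/(2\pi|x|)$. Let $G^{N,\varepsilon}_t$ be the law of \eqref{particle} with kernel $K_\varepsilon$ and initial law $G_0^N$.

\begin{lemma}[Regularization]\label{approx}
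If $G^N$ is an entropy solution, then $G_t^{N,\varepsilon}\to G^N_t$ in $L^1$ as $\varepsilon\to0$, for every $t\in[0,T]$.
\end{lemma}

\begin{proof}
Osada's theorem (\cite{Osada85}; see also \cite[Theorem 2.10]{FHM} and the comments following it) states that, for arbitrary real circulations and almost surely distinct initial positions, \eqref{particle} has a unique strong solution, and its particles almost surely never meet. The regularized system, driven by the same noise, agrees with this solution until two particles come within distance $\varepsilon$. Thus $G^{N,\varepsilon}_t$ converges in total variation to the law of \eqref{particle} at time $t$.

It remains to identify this law with $G^N_t$. The superposition principle \cite[Theorem 2.5]{Trevisan} states that a weakly continuous probability solution of a Fokker--Planck equation is the family of time marginals of a weak solution of the associated SDE, provided the coefficients are integrable against it in space-time. For $t<T$, \eqref{entsol} and Cauchy--Schwarz give $\nabla G^N\in L^1([0,t]\times\D^N)$, so \eqref{hardy} gives the required integrability. The resulting weak solution coincides with Osada's, because the drift is locally Lipschitz away from collisions. The case $t=T$ follows by weak continuity.
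\end{proof}

Relative entropy is lower semicontinuous, so it suffices to prove both theorems for $G^{N,\varepsilon}$, uniformly in $\varepsilon\le1/N$. \emph{From now on, $K$ is replaced by $K_\varepsilon$ in \eqref{liouville}, \eqref{U} and \eqref{bbgky}, and we write $G^N$ for $G^{N,\varepsilon}$.} The functions $g$, $\omega$ and $u$ are unchanged. We may assume that $\cH(G_0^N|g_0^{\otimes N})<\infty$. If $G_0^N$ is symmetric, so is $G_t^N$. Set
\begin{gather*}
\cH_k=\cH(G^{N,k}|g^{\otimes k}),\qquad\cI_k=\cI(G^{N,k}|g^{\otimes k}),\\
\phi(z,z')=s(z)\cdot\big(m'K_\varepsilon(x-x')-U[g](x)\big).
\end{gather*}

\begin{lemma}[Entropy Production]\label{evolution}
Suppose that $k=N$ or that $G_0^N$ is symmetric. Then $\cH_k$ is absolutely continuous, $\cI_k\in L^1(0,T)$, and for a.e.\ $t$,
\[
\frac{\ud}{\ud t}\cH_k\le-\sigma\cI_k+J_1+J_2+J_3,
\]
where, with $\E$ denoting integration against $G^{N,k}$,
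\begin{gather*}
J_1=-\frac1N\sum_{\substack{i,j\le k\\i\neq j}}\E\phi(Z_i,Z_j),\qquad J_2=\frac\kappa N\sqrt{k\cI_k},\\
J_3=\frac{N-k}N\sqrt{k\cI_k}\,\Big(\E\|U[\mu_k-g]\|_{L^\infty}^2\Big)^{1/2}.
\end{gather*}
\end{lemma}

\begin{proof}
Put $F=G^{N,k}$, $f=g^{\otimes k}$, $\rho=F/f$, $\bar u=(u(x_i))_{i\le k}$ and $v=(b_i-u(x_i))_{i\le k}$. We start from the standard identity
\begin{equation}\label{identity}
\cH_k(t)=\cH_k(0)+\int_0^t\!\!\int F\big(v\cdot\nabla\log\rho-\sigma|\nabla\log\rho|^2\big).
\end{equation}
Here is its justification on the whole space. The fields $\bar u$ and $v$ are bounded, and $F,f\in C([0,T];L^1)$. Discard the circulations for which $f$, and hence $F$, vanishes identically. For almost all the others, $F$ and $f$ are smooth and positive when $t>0$. Take $\chi\in C_c^\infty((0,\infty);[0,1])$ and define $\Phi$ by $\Phi''(r)=\chi(r)/r$ and $\Phi(1)=\Phi'(1)=0$. By \eqref{bbgky} and \eqref{fp}, the function $\Psi=f\Phi(\rho)$ satisfies
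\[
\partial_t\Psi+\nabla\cdot\big(\bar u\Psi+vF\Phi'(\rho)\big)-\sigma\Delta\Psi=\chi(\rho)F\big(v\cdot\nabla\log\rho-\sigma|\nabla\log\rho|^2\big).
\]
Integrate against spatial cutoffs increasing to $1$. The divergence and Laplacian terms vanish in the limit, since $\Psi$ and $F\Phi'(\rho)$ are bounded by a multiple of $F+f$. Then let $\chi\uparrow1$, so that $\Phi(r)\uparrow r\log r-r+1$. The integrand in \eqref{identity} is at most $F|v|^2/(4\sigma)$, so monotone convergence applies in both limits. This proves \eqref{identity}, and also that $\cI_k\in L^1(0,T)$.

Now split
\[
v_i=\frac1N\sum_{j\le k,\ j\neq i}\big(m_jK_\varepsilon(x_i-x_j)-U[g](x_i)\big)+\Big(\frac{N-1}NU[g]-u\Big)(x_i)+\frac{N-k}NU[\mu_k-g](x_i).
\]
We have $F\nabla_{x_i}\log\rho=\nabla_{x_i}F-Fs(z_i)$, and $\nabla F\in L^1$ for a.e.\ $t$ by \eqref{moment}. The first part of $v_i$ is bounded and divergence free in $x_i$, so it integrates to zero against $\nabla_{x_i}F$ and contributes $J_1$. The second part is bounded by $\varepsilon\|\omega\|_{L^\infty}+\|u\|_{L^\infty}/N\le\kappa/N$, because $\|K-K_\varepsilon\|_{L^1}\le\varepsilon$. By Cauchy--Schwarz, the last two parts contribute at most $J_2$ and $J_3$.
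\end{proof}

\subsection{Pinsker Type Inequalities}

In this subsection and the next, time is fixed. The first inequality below is a case of the weighted Pinsker inequality of Bolley--Villani \cite{BV}.

\begin{lemma}[Weighted Total Variation]\label{pinsker}
Let $\mu$ be a probability density on $\D$. Then
\begin{equation}\label{pinsker1}
\int_\D|s|\,|\mu-g|\le3\kappa\sqrt{\cH(\mu|g)} .
\end{equation}
If $P$ and $Q$ are probability densities on $\D^n$ that both have marginal $\mu$ in the coordinate $z$, then
\begin{equation}\label{pinsker2}
\int_{\D^n}|s(z)|^2|P-Q|\le12\kappa^2\Big(\sqrt{\cH(P|Q)}+\cH(\mu|g)\Big).
\end{equation}
\end{lemma}

\begin{proof}
For any two probability densities, the Hellinger bound $\int(\sqrt P-\sqrt Q)^2\le\cH(P|Q)$ gives
\[
D(P,Q):=\int\frac{(P-Q)^2}{P+Q}\le2\min\{1,\cH(P|Q)\}.
\]
By Cauchy--Schwarz and \eqref{moment}, the square of the left side of \eqref{pinsker1} is at most $D(\mu,g)\,\kappa^2(2+\cH(\mu|g))\le6\kappa^2\cH(\mu|g)$.

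For \eqref{pinsker2}, let $\lambda>0$, $\zeta=|s|^2/(2\kappa^2)$ and $\psi=\min\{\zeta,\lambda\zeta^2\}$. Since $e^\psi\le1+\lambda\zeta^2e^\zeta\le1+\lambda e^{2\zeta}$, the Donsker--Varadhan inequality gives $\int\psi\mu\le\cH(\mu|g)+2\lambda$. Also $\zeta\theta\le\theta^2/\lambda+\psi$ for $\theta\in[0,1]$. Take $\theta=|P-Q|/(P+Q)$ and integrate against $P+Q$:
\[
\int\zeta(z)|P-Q|\le\frac2\lambda\cH(P|Q)+2\cH(\mu|g)+4\lambda .
\]
Unless $P=Q$, we conclude by choosing $\lambda=\sqrt{\cH(P|Q)}$.
\end{proof}

\begin{lemma}[Velocity Estimate]\label{velocity}
For probability densities $\mu\ll\nu$ in $W^{1,1}(\D)$,
\begin{equation}\label{vel1}
\|U[\mu-\nu]\|_{L^\infty}\le a\Big(\sqrt{\cI(\mu|\nu)}+\int_\D|\nabla\log\nu|\,|\mu-\nu|\Big).
\end{equation}
In particular,
\begin{equation}\label{vel2}
\|U[\mu-g]\|_{L^\infty}\le a\Big(\sqrt{\cI(\mu|g)}+3\kappa\sqrt{\cH(\mu|g)}\Big).
\end{equation}
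\end{lemma}

\begin{proof}
Applying \eqref{hardy} for each circulation gives $\|U[\mu-\nu]\|_{L^\infty}\le a\|\nabla(\mu-\nu)\|_{L^1(\D)}$. Write $\nabla(\mu-\nu)=\mu\nabla\log(\mu/\nu)+(\mu-\nu)\nabla\log\nu$ and use Cauchy--Schwarz on the first term. This proves \eqref{vel1}, and \eqref{vel2} follows from \eqref{pinsker1}.
\end{proof}

\subsection{Two-Particle Estimate by Conditioning}

The following proposition is the main step of the proof.

\begin{prop}[Two-Particle Estimate]\label{pair}
Let $(Z_1,\dots,Z_k)$ have density $F$ on $\D^k$, and suppose that $\cH=\cH(F|g^{\otimes k})$ and $\cI=\cI(F|g^{\otimes k})$ are finite. Then
\[
\frac1k\Big|\sum_{i\neq j}\E\phi(Z_i,Z_j)\Big|\le C\kappa\big(\sqrt\cI+\kappa\sqrt\cH\big)\big(1+\sqrt\cH\big).
\]
\end{prop}

\begin{proof}
Symmetrizing $F$ leaves the left side unchanged and, by convexity, does not increase $\cH$ or $\cI$. So we assume that $F$ is symmetric and $k\ge2$, and we bound $k|\E\phi(Z_1,Z_2)|$.

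\smallskip
\textbf{Step 1: Choice of the Conditioning.} Let $F_l$ denote the marginals of $F$. For $0\le l<k$, let $\mu_l$ be the conditional density of $Z_{l+1}$ given $Z_1,\dots,Z_l$. By symmetry it is also the conditional density of $Z_k$. Set
\[
\xi_l=\nabla\log(\mu_l/g),\qquad h_l=\E\cH(\mu_l|g),\qquad d_l=\E\cI(\mu_l|g)=\E|\xi_l(Z_k)|^2 .
\]
Since $\mu_l=F_{l+1}/F_l$, we have
\begin{equation}\label{chain}
h_l=\cH(F_{l+1}|g^{\otimes(l+1)})-\cH(F_l|g^{\otimes l}),\qquad d_l=\frac{\cI(F_{l+1}|g^{\otimes(l+1)})}{l+1}.
\end{equation}
Differentiating $F_{l+1}(\cdot,z)=\int F_{l+2}(\cdot,z',z)\ud z'$ in $x$ shows that $\xi_l(Z_k)$ is the conditional expectation of $\xi_{l+1}(Z_k)$ given $Z_1,\dots,Z_l,Z_k$. Therefore, for $l\le k-2$,
\begin{equation}\label{telescope}
\begin{aligned}
h_{l+1}-h_l&=\E\log\frac{\mu_{l+1}(Z_k)}{\mu_l(Z_k)}=\E\cH(\mu_{l+1}|\mu_l),\\
d_{l+1}-d_l&=\E|\xi_{l+1}(Z_k)-\xi_l(Z_k)|^2=\E\cI(\mu_{l+1}|\mu_l).
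\end{aligned}
\end{equation}
In particular both sequences are nonnegative and nondecreasing.

Let $n=\lfloor k/2\rfloor\ge k/3$. By \eqref{chain}, $\sum_lh_l=\cH$ and $d_{k-1}=\cI/k$. Hence $h_n\le2\cH/k$ and $d_n\le\cI/k$. Fewer than half of the indices $l<n$ satisfy $h_{l+1}-h_l>2h_n/n$, and fewer than half satisfy $d_{l+1}-d_l>2d_n/n$. We can thus fix $l<n$ with
\begin{equation}\label{choice}
h_0\le h_l\le\frac{2\cH}k,\qquad d_l\le\frac\cI k,\qquad h_{l+1}-h_l\le\frac{12\cH}{k^2},\qquad d_{l+1}-d_l\le\frac{6\cI}{k^2}.
\end{equation}
By symmetry, $\E\phi(Z_1,Z_2)=\E\phi(Z_{l+1},Z_{l+2})$. Integrating out $Z_{l+2}$, we write this as $R_1+R_2$, where
\[
R_1=\E\big[s(Z_{l+1})\cdot U[\mu_l-g](X_{l+1})\big],\qquad R_2=\E\big[s(Z_{l+1})\cdot U[\mu_{l+1}-\mu_l](X_{l+1})\big],
\]
and $X_{l+1}$ is the position component of $Z_{l+1}$.

\smallskip
\textbf{Step 2: Estimate of $R_1$.} The field $U[\mu_l-g]$ is bounded and divergence free, so its integral against $sg=\nabla g$ vanishes. Hence $R_1=\E\int_\D s\cdot U[\mu_l-g]\,(\mu_l-g)$. By \eqref{pinsker1}, \eqref{vel2} and \eqref{choice},
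\[
|R_1|\le3a\kappa\big(\sqrt{d_lh_l}+3\kappa h_l\big)\le\frac{C\kappa}k\big(\sqrt\cI+\kappa\sqrt\cH\big)\sqrt\cH .
\]

\textbf{Step 3: Estimate of $R_2$.} Write $z=z_{l+1}$ and $z'=z_{l+2}$, and compare the densities
\[
P=F_{l+2}=F_l\,\mu_l(z)\mu_{l+1}(z'),\qquad Q=F_l\,\mu_l(z)\mu_l(z').
\]
Both are symmetric in $(z,z')$, and both reduce to $F_{l+1}$ when either variable is integrated out. Moreover $\cH(P|Q)=h_{l+1}-h_l$ by \eqref{telescope}. So \eqref{pinsker2} and \eqref{choice} give
\[
\Theta:=\int|s(z)|^2|P-Q|\le12\kappa^2\big(\sqrt{h_{l+1}-h_l}+h_0\big)\le\frac{C\kappa^2}k\sqrt\cH\big(1+\sqrt\cH\big).
\]
Apply \eqref{vel1} to $\mu_{l+1}$ and $\mu_l$. Since $\nabla\log\mu_l=s+\xi_l$, we get
\[
\frac{|R_2|}a\le\E\Big[|s(Z_{l+1})|\sqrt{\cI(\mu_{l+1}|\mu_l)}\Big]+\int|s(z)|\,|s(z')|\,|P-Q|+\int|s(z)|\,|\xi_l(z')|\,|P-Q| .
\]
We use Cauchy--Schwarz on each term. For the first we also use \eqref{moment} and \eqref{telescope}, for the second the symmetry in $(z,z')$, and for the third the identity $\int|\xi_l(z')|^2(P+Q)=2d_l$. This yields
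\[
\frac{|R_2|}a\le\kappa\sqrt{(1+h_0)(d_{l+1}-d_l)}+\Theta+\sqrt{2d_l\Theta}\le\frac{C\kappa}k\big(\sqrt\cI+\kappa\sqrt\cH\big)\big(1+\sqrt\cH\big),
\]
where the last step uses \eqref{choice} and the bound on $\Theta$. Adding the estimates of $R_1$ and $R_2$ finishes the proof.
\end{proof}

\subsection{Global Relative Entropy Control}

Apply Proposition \ref{pair} to $F=G^{N,k}$. Since $\sqrt k\le k\le N$, Young's inequality gives, for every $\eta>0$,
\begin{equation}\label{inner}
J_1+J_2\le C\kappa\big(\sqrt{\cI_k}+\kappa\sqrt{\cH_k}\big)\Big(\frac kN+\sqrt{\cH_k}\Big)\le\eta\,\cI_k+\frac{C_\eta}{1+t}\Big(\cH_k+\frac{k^2}{N^2}\Big).
\end{equation}
For $k=N$ we have $J_3=0$. With $\eta=\sigma$, Lemma \ref{evolution} becomes
\[
\frac{\ud}{\ud t}(\cH_N+1)\le\frac M{1+t}(\cH_N+1).
\]
Thus $\cH_N(t)\le(1+t)^M(\cH_N(0)+1)$. Dividing by $N$ proves Theorem \ref{global}. \qed

\subsection{Local Relative Entropy Control}

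We now work under the hypotheses of Theorem \ref{local}, so $\sigma>a$.

\smallskip
\textbf{Step 1: The ODE Hierarchy.} Put $q_k=k(N-k)_+/N$ for $k\ge0$. For $k<N$, we combine \eqref{vel2} with \eqref{chain} for $F=G^N$ to obtain
\[
J_3\le a\frac{N-k}N\sqrt{k\cI_k}\big(\sqrt{d_k}+3\kappa\sqrt{h_k}\big)\le\frac a2(\cI_k+\cI_{k+1})+\eta\,\cI_k+\frac{C_\eta}{1+t}q_k(\cH_{k+1}-\cH_k).
\]
Take $\eta=(\sigma-a)/4$ here and in \eqref{inner}. Then Lemma \ref{evolution} gives
\begin{equation}\label{ode}
\frac{\ud}{\ud t}\cH_k\le-\frac\sigma2\cI_k+\frac a2\cI_{k+1}+\frac C{1+t}\Big(\cH_k+q_k(\cH_{k+1}-\cH_k)+\frac{k^2}{N^2}\Big).
\end{equation}
Set $\cH_k=\cH_N$ and $\cI_k=\cI_N$ for $k>N$. Since $J_3=0$ at level $N$, inequality \eqref{ode} then holds for every $k\ge1$. So does the initial bound $\cH_k(0)\le\Lambda k^2/N^2$.

\smallskip
\textbf{Step 2: A Single Weighted Sum.} Choose $L\ge1$ with $a(1+1/L)^4\le\sigma$. Fix $1\le n\le N$ and define
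\[
w_k=(k+Ln)^{-4},\qquad S=\sum_{k\ge1}w_k\cH_k .
\]
For $k\ge1$ we have $k-1+Ln\ge\max\{L,k\}$. Hence $aw_{k-1}\le\sigma w_k$ and $w_{k-1}\le(1+15/k)w_k$. The first inequality gives
\[
\sum_{k\ge1}w_k(-\sigma\cI_k+a\cI_{k+1})\le0 .
\]
The second, together with $q_{k-1}\le\min\{k,q_k+1\}$ and $q_0=0$, gives
\[
\sum_{k\ge1}w_kq_k(\cH_{k+1}-\cH_k)=\sum_{k\ge1}(q_{k-1}w_{k-1}-q_kw_k)\cH_k\le16S .
\]
Finally, $\sum_{k\ge1}k^2w_k\le\sum_{k\ge1}(k+n)^{-2}\le1/n$. Summing \eqref{ode} against $w_k$, we find
\[
S'\le\frac C{1+t}\Big(S+\frac1{nN^2}\Big),\qquad S(0)\le\frac\Lambda{nN^2}.
\]
The entropy $\cH_k$ is nondecreasing in $k$, and $\sum_{k\ge n}w_k\ge\frac13(L+1)^{-3}n^{-3}$. By Gr\"onwall's lemma,
\[
\cH_n(t)\le3(L+1)^3n^3S(t)\le3(L+1)^3(1+t)^C(1+\Lambda)\frac{n^2}{N^2}.
\]
Dividing by $n$ proves Theorem \ref{local}. \qed

\section{Regularity Estimates}\label{sec:reg}

It remains to prove \eqref{limitbounds}. The decay rates below are classical (see Kato \cite{Kato}). We include a proof to show what the constants depend on.

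\begin{lemma}[Decay of Vorticity and Velocity]\label{decay}
For $t\in[0,T]$,
\[
\|\omega_t\|_{L^\infty}+\|u_t\|_{L^\infty}^2+\|\nabla u_t\|_{L^\infty}\le\frac C{1+t}.
\]
\end{lemma}

\begin{proof}
We have $\|\omega_t\|_{L^1}\le A$ and $\|\omega_t\|_{L^\infty}\le\|\omega_0\|_{L^\infty}$. Nash's estimate for a planar advection-diffusion equation with bounded divergence-free drift \cite{Nash,CL} states that $\|\omega_t\|_{L^\infty}\le c\|\omega_0\|_{L^1}/(\sigma t)$, with an absolute constant $c$. This proves the bound on $\omega$. Splitting $K$ at radius $r$ gives
\begin{equation}\label{interp}
\|K\ast f\|_{L^\infty}\le\inf_{r>0}\Big(r\|f\|_{L^\infty}+\frac{\|f\|_{L^1}}{2\pi r}\Big)\le\|f\|_{L^1}^{1/2}\|f\|_{L^\infty}^{1/2},
\end{equation}
which proves the bound on $u$.

Let $p\in\{1,\infty\}$, $\gamma=\frac32-\frac1p$ and $\Gamma=\sup_{t\le T}(1+t)^\gamma\|\nabla\omega_t\|_{L^p}$. This number is finite by our assumption on $g$. For $0<\delta\le\frac12$, put $t_0=(t-\delta(1+t))_+$, so that $1+t_0\ge(1+t)/2$. Duhamel's formula gives
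\[
\|\nabla\omega_t\|_{L^p}\le\|\nabla e^{\sigma(t-t_0)\Delta}\omega_{t_0}\|_{L^p}+C\int_{t_0}^t\frac{\|u_r\|_{L^\infty}\|\nabla\omega_r\|_{L^p}}{\sqrt{t-r}}\ud r\le\frac{C\delta^{-1/2}+C\delta^{1/2}\,\Gamma}{(1+t)^\gamma}.
\]
Here the first term is bounded by $C(t-t_0)^{-1/2}\|\omega_{t_0}\|_{L^p}$ if $t_0>0$. If $t_0=0$, then $t\le1$ and it is bounded by $\|\nabla\omega_0\|_{L^p}$. Choosing $\delta$ small gives $\Gamma\le C$. Applying \eqref{interp} to $\nabla\omega$ now proves the bound on $\nabla u$.
\end{proof}

\section{Logarithmic Gradient Estimate}\label{sec:log}

We control $s_t=\nabla\log g_t$ by writing it as a conditional expectation. Recall that $\|Y\|_{\psi_2}=\inf\{c>0:\E e^{|Y|^2/c^2}\le2\}$ is a norm. By Jensen's inequality, conditional expectations do not increase it.

\begin{prop}[Sub-Gaussian Logarithmic Gradient]\label{score}
Under \eqref{hyp},
\[
\int_\D g_t\exp\Big(\frac{(1+t)|s_t|^2}C\Big)\ud z\le2,\qquad t\in[0,T].
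\]
\end{prop}

\begin{proof}
By \eqref{interp} and the regularity of $g$, the field $u$ and its first two spatial derivatives are bounded on $[0,T]\times\R^2$. By parabolic regularity, $u$ is smooth at positive times. Let $Z_r=(\M,X_r)$, where $Z_0$ has law $g_0$ and $\ud X_r=u_r(X_r)\ud r+\sqrt{2\sigma}\ud B_r$. Then $Z_r$ has law $g_r$. Fix $t>0$ and a coordinate vector $\mathbf e_\alpha$, $\alpha\in\{1,2\}$, and put
\[
\beta_r=\mathbf e_\alpha-(1+r)\,\partial_\alpha u_r(X_r),\qquad Y=\frac1{\sqrt{2\sigma}}\int_0^t\beta_r\cdot\ud B_r .
\]
Lemma \ref{decay} gives $|\beta_r|\le C$. Hence $\E e^{\lambda Y}\le e^{C\lambda^2t}$ for all $\lambda\in\R$, and so $\|Y\|_{\psi_2}\le C\sqrt t$. We claim that
\begin{equation}\label{bismut}
(1+t)\,s_t^\alpha(Z_t)=\E\big[s_0^\alpha(Z_0)-Y\,\big|\,Z_t\big].
\end{equation}

Let $\varphi$ be smooth and compactly supported, and let $\mathcal L=\partial_r+u_r\cdot\nabla+\sigma\Delta$. Let $\varphi_r$ be the bounded solution of the backward equation $\mathcal L\varphi_r=0$ on $[0,t]$ with $\varphi_t=\varphi$. Its first two spatial derivatives are bounded. It\^o's formula gives
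\begin{equation}\label{ito}
\varphi(Z_t)=\varphi_0(Z_0)+\sqrt{2\sigma}\int_0^t\nabla\varphi_r(Z_r)\cdot\ud B_r .
\end{equation}
Differentiating the backward equation, we find
\[
\mathcal L\big((1+r)\partial_\alpha\varphi_r\big)=\big(\mathbf e_\alpha-(1+r)\partial_\alpha u_r\big)\cdot\nabla\varphi_r ,
\]
and therefore
\[
(1+t)\,\E\,\partial_\alpha\varphi(Z_t)=\E\,\partial_\alpha\varphi_0(Z_0)+\E\int_0^t\beta_r\cdot\nabla\varphi_r(Z_r)\ud r .
\]
After an integration by parts in $x$, the left side is $-(1+t)\E[\varphi(Z_t)s_t^\alpha(Z_t)]$. In the same way, the first term on the right is $-\E[\varphi_0(Z_0)s_0^\alpha(Z_0)]$, which equals $-\E[\varphi(Z_t)s_0^\alpha(Z_0)]$ by \eqref{ito}. The last term is $\E[\varphi(Z_t)Y]$, by \eqref{ito} and It\^o's isometry. Since $\varphi$ is arbitrary, \eqref{bismut} follows.

Taking $\psi_2$ norms in \eqref{bismut}, summing over $\alpha$ and using \eqref{hyp}, we conclude that
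\[
\|s_t(Z_t)\|_{\psi_2}\le\frac{2\kappa_0+C\sqrt t}{1+t}\le\frac C{\sqrt{1+t}}.\qedhere
\]
\end{proof}

Lemma \ref{decay} and Proposition \ref{score} give \eqref{limitbounds}, which completes the proof of both theorems.

\end{document}
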